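\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ff}{\F_{\mathrm{fin}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lsp}{\operatorname{span}}
\allowdisplaybreaks

\title[KMS states for noncommutative potentials]{KMS states of reducible graphs for noncommutative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

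\begin{abstract}
We study the dynamics on the Toeplitz algebra of a finite graph generated by a derivation $s_e\mapsto ihs_e$, where the potential $h$ need be neither diagonal nor gauge-invariant. We find all the extremal KMS states at every real inverse temperature, and decide which ones factor through the graph algebra. The theorem holds for every potential with finite second moment, and so covers every $*$-derivation of the algebra of polynomials in the generators. For strictly positive potentials a finite first moment suffices, and no lower moment does. The case $h=\sum_e s_es_e^*$ is the theorem of an Huef, Laca, Raeburn and Sims on the gauge dynamics of reducible graphs.
\end{abstract}

\maketitle

\section{Introduction}

The KMS states for the gauge dynamics of a finite graph $E$ are governed by Perron--Frobenius theory. If the vertex matrix $A$ is irreducible, the graph algebra $C^*(E)$ has just one, at the inverse temperature $\ln\rho(A)$ \cite{EFW}. An Huef, Laca, Raeburn and Sims dealt with all finite graphs, and with the Toeplitz algebra $\T C^*(E)$ as well \cite[Theorem~5.3]{aHLRS}. They showed that each extremal KMS$_\beta$ state comes from a vertex or from a strongly connected component. Which vertices and components occur depends only on the order of the components $C$ and on the numbers $\ln\rho(A_C)$.

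Christensen and Thomsen then classified the KMS states on $C^*(E)$ for all the dynamics $s_e\mapsto e^{itF(e)}s_e$ \cite{CT}, and Christensen extended the theorem of \cite{aHLRS} to finite higher-rank graphs \cite{C}. There are general results for quasi-free dynamics \cite{LN, ALN}, and Ruelle's theorem has been used to treat H\"older functions on the path space of an irreducible graph \cite{Ex, KR}. All of these dynamics commute with the gauge action, and the analysis goes through a matrix or transfer operator which lengthens paths one step at a time.

In this paper we keep the graph finite and allow much more general dynamics. The generator is given by $\delta(s_e)=ihs_e$ for a self-adjoint \emph{potential} $h=\sum h(\mu,\nu)s_\mu s_\nu^*$, in which $\mu$ and $\nu$ may have different lengths. Up to an inner derivation, every $*$-derivation of $\lsp\{s_\mu s_\nu^*\}$ has this form. The Hamiltonian $H$ acts on $\ell^2(E^*)$ by replacing an occurrence of $\nu$, anywhere in a path, by $\mu$. Such derivations of the Cuntz algebras appear in \cite{BEGJ}. Such Hamiltonians are the quantum grammars of Malyshev \cite{M}, who proved self-adjointness for finitely many substitutions and studied KMS states on a different algebra.

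We show that the structure found in \cite{aHLRS} survives. Call a component $C$ \emph{definite} if its Hamiltonian $H_C$, or $-H_C$, grows at least linearly with the length of paths. The role of $\ln\rho(A_C)$ is then taken by the abscissa of convergence $\beta_C$ of $\Tr e^{-\beta H_C}$. Theorem~\ref{irred} concerns a strongly connected graph which is not a cycle. It says that the graph algebra has a KMS state exactly when the graph is definite, and that there is then only one, at the inverse temperature $\beta_C$.

Theorem~\ref{main} describes the KMS$_\beta$ simplex of an arbitrary finite graph. There are three families of extreme points: Gibbs states attached to vertices, states attached to definite components with $\beta_C=\beta$, and states attached to the zeros of a function $f_C$ on the circle when $C$ is a cycle. A candidate occurs precisely when the partition functions of all the components below it converge. We require $h$ to have a finite first moment. The only further hypothesis is a finite second moment on those components which are neither definite nor cycles.

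The difficulty is that a term which changes length moves everything to its right. Cutting paths after the $L$th edge therefore costs energy of order $L$, and the uniqueness arguments for spin chains with bounded surface energy \cite{Ar,Ki} do not apply directly. In \S\ref{sec:dyn} we cut at a slowly varying superposition of places, which has bounded cost. In \S\ref{sec:irred} we show how to glue finite paths back onto a KMS state, and in \S\ref{sec:main} we pass to reducible graphs. The examples in \S\ref{sec:ex} include one which shows that the first moment cannot be replaced by a lower one. The last section compares our theorem with those of \cite{aHLRS,CT} and records what remains open.

\section{Background}

\subsection{Graphs and the path representation}
Throughout, $E$ is a finite directed graph, and we use the conventions of \cite{aHLRS}. Thus $ef$ is a path when $s(e)=r(f)$, and $v\leq w$ means that $vE^*w\neq\emptyset$. A \emph{component} is a strongly connected component, and $\leq$ orders the components. We write $E_C$ for the subgraph with vertex set $C$ and edge set $CE^1C$. We call $C$ \emph{trivial} if $E_C$ has no edges, \emph{cyclic} if $E_C$ is a single cycle, and \emph{branching} otherwise.

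The Toeplitz algebra $\T=\T C^*(E)$ acts faithfully on $\F:=\ell^2(E^*)$ by $s_\mu1_\lambda=1_{\mu\lambda}$ \cite{FR}. The projection $q_v:=p_v-\sum_{r(e)=v}s_es_e^*$ generates the ideal of compact operators on $\ell^2(E^*v)$, and we write $\K$ for the sum of these ideals. The graph algebra $C^*(E)$ is the quotient in which $q_v=0$ for all $v$ that are not sources. We also use the right shifts $R_e1_\lambda=1_{\lambda e}$ and the length operator $N1_\lambda=|\lambda|1_\lambda$.

For $I\subset\NN$, let $\F_I$ be spanned by the paths with length in $I$, and let $\xi_I$ be the component of $\xi$ in $\F_I$. We write $\F_k$ and $\xi_k$ when $I=\{k\}$, and $\Ff$ for the finitely supported vectors. The projection onto $\F_{[k,\infty)}$ is $P_k:=\sum_{|\mu|=k}s_\mu s_\mu^*$. If $\|\xi\|_1:=\sum_k\|\xi_k\|$ is finite, then $s_\xi:=\sum\xi(\mu)s_\mu$ has norm at most $\|\xi\|_1$.

Put $\A:=\lsp\{s_\mu s_\nu^*\}$ and $\A_{c,d}:=\lsp\{s_\mu s_\nu^*:|\mu|=c,\ |\nu|=d\}$. Let $\B$ be the commutant of the vertex projections in $\T$, and let $\sigma(x):=\sum_es_exs_e^*$. Then $\sigma$ is multiplicative on $\B$, and
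\begin{equation}\label{shift}
\sigma^c(z)x=x\sigma^d(z)\quad\text{for $x\in\A_{c,d}$ and $z\in\B$.}
\end{equation}

\subsection{Potentials and their Hamiltonians}
A \emph{potential} is an absolutely convergent sum $h=\sum_{c,d\geq1}h_{c,d}$ with $h_{c,d}\in\A_{c,d}\cap\B$ and $h_{c,d}^*=h_{d,c}$. We write $h(\mu,\nu)$ for the coefficient of $s_\mu s_\nu^*$, where $\mu$ and $\nu$ have the same range and the same source. The \emph{moments} of $h$ are
\[
M_p(h):=\sum_{c,d}(c+d)^p\|h_{c,d}\|.
\]
Finite sums and H\"older functions on the path space have all moments finite. \emph{Except in Example~\ref{sharp}, we assume that $M_1(h)<\infty$.} The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $E$, on $h$ and on a given KMS state, but on nothing else unless we say so. We use $K$ for such constants.

Define operators on $\Ff$ by
\[
H^{c,d}:=\sum_{j\geq0}\sigma^j(h_{c,d})\quad\text{and}\quad H:=\sum_{c,d}H^{c,d}.
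\]
Only the terms with $j\leq k-d$ act on $\F_k$, so with $k':=k+c-d$ we have
\begin{equation}\label{size}
H^{c,d}\F_k\subset\F_{k'}\quad\text{and}\quad\big\|H^{c,d}|_{\F_k}\big\|\leq\min\{k,k'\}\|h_{c,d}\|\quad\text{for $k\geq d$.}
\end{equation}
Put $h^{(k)}:=\sum_{j<k}\sigma^j(h)$. For bounded $g:\NN\to\RR$ put $[g]:=\sup_kk|g(k+1)-g(k)|$. The cut-off functions $f_L(k):=\min\{1,(2-k/L)_+\}$ have $[f_L]\leq2$.

\begin{lem}\label{ham}
The operator $H$ is essentially self-adjoint. On $\Ff$ we have $\pm H\leq KN$, $\|[H,g(N)]\|\lesssim[g]$, $\|[H,R_e]\|\lesssim1$ and $[H,s_\mu]=h^{(|\mu|)}s_\mu$.
\end{lem}

\begin{proof}
The first two estimates follow from \eqref{size} and the inequality $\min\{k,k'\}|g(k)-g(k')|\leq|k-k'|[g]$. On $\F_k$ the only term of $H^{c,d}$ which fails to commute with $R_e$ has $j+d=k+1$, and this gives the third. The last formula follows from \eqref{shift}. The commutators $[H,f_L(N)]$ are uniformly bounded and tend to $0$ on $\Ff$, hence strongly. So for $\eta$ in the domain of $H^*$ we have $Hf_L(N)\eta=f_L(N)H^*\eta+[H,f_L(N)]\eta\to H^*\eta$.
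\end{proof}

We write $H$ for the closure too, $H_I$ for its compression to $\F_I$ when $I$ is finite, and $H_v$ for its restriction to the reducing subspace $\ell^2(E^*v)$. The corresponding partition functions are $Z(\beta):=\Tr e^{-\beta H}$, $Z_I(\beta)$ and $Z_v(\beta)$. Since $\Ff$ is a core, the min-max principle gives $Z=\sup_nZ_{[0,n]}$. It also shows that for an isometry $V$ between finite-dimensional spaces,
\begin{equation}\label{minmax}
V^*H_2V\leq H_1+K\ \Longrightarrow\ \Tr e^{-H_1}\leq e^K\Tr e^{-H_2}.
\end{equation}

\subsection{KMS states}
As in \cite{aHLRS}, a KMS$_0$ state is an invariant trace. We use the following standard facts; see \cite[\S\S5.3--5.4]{BR} for $\beta\neq0$. For $\beta=0$ they are elementary.
\begin{enumerate}
\item[(K1)] A KMS$_\beta$ state $\phi$ extends to a faithful normal KMS$_\beta$ state on the von Neumann algebra $M$ of its GNS representation. It is extremal if and only if $M$ has no nontrivial invariant central projection, and then $M$ has no other normal KMS$_\beta$ state. For $\beta\neq0$, the extremal states are factorial and mutually disjoint.
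\item[(K2)] Let $\delta$ generate a $\sigma$-weakly continuous dynamics on a von Neumann algebra $M$, and let $W=W^*\in M$. Then there is a normal KMS$_\beta$ state for $\delta$ if and only if there is one for $\delta+i[W,\cdot]$.
\item[(K3)] The dynamics $\operatorname{Ad}e^{itH}$ on the algebra of all bounded operators has a normal KMS$_\beta$ state if and only if $\Tr e^{-\beta H}<\infty$, and it is then the Gibbs state.
\item[(K4)] Let $\phi$ be a KMS$_1$ state with cyclic vector $\Omega$, and let $\delta$ be the generator. The modular operator is $\Delta=e^{-\Ll}$, where $\Ll x\Omega=-i\delta(x)\Omega$, and $\|\Delta^{1/2}x\Omega\|^2=\phi(xx^*)$.
\end{enumerate}
We write $S(\rho)$ for the entropy of a density matrix. We use the Gibbs inequality $\ln\Tr e^{-H}\geq S(\rho)-\Tr\rho H$, the subadditivity of entropy, and the concavity of entropy and of conditional entropy \cite{OP}.

\section{Dynamics and partition functions}\label{sec:dyn}

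By Lemma~\ref{ham}, $\delta:=i[H,\cdot]$ is a $*$-derivation from $\A$ to $\T$ such that $\delta(p_v)=0$ and $\delta(s_e)=ihs_e$. We begin by showing that it generates a dynamics.

\begin{prop}\label{flow}
The formula $\alpha_t:=\operatorname{Ad}e^{itH}$ defines a strongly continuous action on $\T$, and $\A$ is a core for its generator. The action fixes each $p_v$ and $q_v$, and so descends to $C^*(E)$. Every $*$-derivation of $\A$ into itself is the sum of an inner derivation and the derivation of a potential with finitely many terms.
\end{prop}

The proof, like most of those which follow, uses the elements
\[
V_k:=\sum_{|\mu|=k}1_\mu\otimes s_\mu^*\quad\text{and}\quad V_g:=\sum_kg(k)V_k
\]
of the Hilbert module $\F\otimes\T$. We view $V_k$ as an operator from $\F$ to $\F\otimes\F$ which cuts a path after $k$ edges. The $V_k$ have orthogonal ranges, $V_k^*V_k=P_k$, and $V_g^*(\xi\otimes1)=s_{g(N)\xi}$. On $\Ff\otimes\A$ we define $\partial(\xi\otimes x):=H\xi\otimes x-i\xi\otimes\delta(x)$, so that $\partial V=(H\otimes1+1\otimes H)V-VH$.

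\begin{lem}\label{cut}
Suppose that $g:\NN\to\RR$ is supported in $[0,L]$. Then $\partial V_g=\sum_{c,d}(X_{c,d}-Y_{c,d})$, where
\begin{align*}
X_{c,d}&:=\sum_{k\geq d}\big(g(k)-g(k+c-d)\big)(H^{c,d}\otimes1)V_k,\\
Y_{c,d}&:=\sum_kg(k)V_k\sum_{k-c<j<k}\sigma^j(h_{c,d}).
\end{align*}
Both have norm $\lesssim(\|g\|_\infty+[g])L^{1/2}\min\{c+d,L\}\|h_{c,d}\|$. In particular, $\|\partial V_g\|\lesssim(\|g\|_\infty+[g])L^{1/2}$.
\end{lem}

\begin{proof}
We have $\partial V_k=(H\otimes1)V_k-V_kh^{(k)}$. Checking on monomials shows that
\begin{equation}\label{pass}
(y\otimes1)V_k=V_{k+a-b}\,y\quad\text{for $y\in\A_{a,b}$ and $k\geq b$.}
\end{equation}
Thus $V_{k'}\sum_{j\leq k'-c}\sigma^j(h_{c,d})=(H^{c,d}\otimes1)V_k$ for $k'=k+c-d$, and the formula follows. In $X_{c,d}$ and $Y_{c,d}$ at most $2L+2$ values of $k$ contribute, and their contributions have orthogonal ranges. Each has norm $\lesssim(\|g\|_\infty+[g])\min\{c+d,L\}\|h_{c,d}\|$. This is clear for $Y_{c,d}$. For $X_{c,d}$ it follows from \eqref{size}, because the term vanishes unless $\min\{k,k'\}\leq L$.
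\end{proof}

Let $g_L$ be the positive multiple of $k\mapsto(L-|k-2L|)_+$ with $\sum_kg_L(k)^2=1$, and let $\hat g_L(k):=(\sum_{l>k}g_L(l)^2)^{1/2}$. Then $\|g_L\|_\infty+[g_L]\lesssim L^{-1/2}$. Also $[\hat g_L]\lesssim1$, because $|\hat g_L(k+1)-\hat g_L(k)|\leq\|g_L(\cdot+1)-g_L\|_2\lesssim L^{-1}$. The operator
\[
V:=\hat g_L(N)\oplus V_{g_L}:\F\to\F_{[0,3L]}\oplus(\F_{[L,3L]}\otimes\F)
\]
is an isometry which preserves total length. Lemmas~\ref{ham} and~\ref{cut} give $K$, independent of $L$, such that
\begin{equation}\label{isom}
\big\|\big(H\oplus(H\otimes1+1\otimes H)\big)V-VH\big\|\leq K.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{flow}]
We adapt the argument for spin chains with bounded surface energy in \cite[Theorem~6.2.6]{BR}. Since $\delta$ is a restriction of the generator of $\operatorname{Ad}e^{itH}$ on $B(\F)$, we have $\|x+\epsilon\delta(x)\|\geq\|x\|$ for all real $\epsilon$. We claim that $(1+\epsilon\delta)\A$ is dense in $\T$ when $2K|\epsilon|<1$.

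Put $I:=[0,3L]$ and $\Theta(Y):=V^*(Y\oplus(Y\otimes1))V$ for $Y\in B(\F_I)$. If $Y$ preserves the sources of paths, then $\Theta(Y)\in\A$. Take $x\in\A$, and let $X$ be its compression to $\F_I$. Then $\Theta(X)\to x$ as $L\to\infty$. Indeed, for $x=s_\mu s_\nu^*$ we have
\[
\Theta(X)=s_\mu\Big(\hat g_L(N+|\mu|)\hat g_L(N+|\nu|)+\sum_kg_L(k+|\mu|)g_L(k+|\nu|)P_k\Big)s_\nu^*,
\]
and the middle factor tends to $1$ in norm. The solution $Y$ of $Y+i\epsilon[H_I,Y]=X$ preserves sources and has $\|Y\|\leq\|x\|$. By \eqref{isom},
\[
\|(1+\epsilon\delta)\Theta(Y)-\Theta(X)\|\leq2K|\epsilon|\,\|x\|.
\]
So the quotient map of $\T$ by the closure of $(1+\epsilon\delta)\A$ has norm less than $1$, and the claim follows. By the Lumer--Phillips theorem the closure of $\delta$ generates a strongly continuous group on $\T$, and comparing resolvents shows that this group is $\alpha$. It fixes $q_v$ because $H1_v=0$.

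Now let $\delta'$ be a $*$-derivation of $\A$. List the projections $q_v$ and $p_v-q_v$ as $z_j$, and put $a:=\sum_j\delta'(z_j)z_j$. Then $a^*=-a$ and $[a,z_j]=\delta'(z_j)$. So $\delta'':=\delta'-[a,\cdot]$ kills $P_1$ and every $p_v$. It follows that $h:=-i\sum_e\delta''(s_e)s_e^*$ is a self-adjoint element of $P_1\A P_1\cap\B$, and hence is a potential. It satisfies $\delta''(s_e)=ihs_e$.
\end{proof}

We say that $H$ is \emph{coercive} if $H\geq\epsilon N-K$ on $\Ff$ for some $\epsilon>0$ and $K$.

\begin{prop}\label{part}
We have $Z(\beta)<\infty$ if and only if $\inf_LZ_{[L,3L]}(\beta)=0$. In that case $\beta H$ is coercive and $Z$ is finite in a neighbourhood of $\beta$.
\end{prop}

\begin{proof}
If $Z(\beta)<\infty$, Jensen's inequality gives $Z_{[L,3L]}(\beta)\leq\Tr(P_Le^{-\beta H})\to0$. Conversely, put $z_n:=\Tr\exp(\epsilon N-\beta H_{[0,n]})$ on $\F_{[0,n]}$. Applying \eqref{minmax} and \eqref{isom} to the restriction of $V$ gives
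\[
z_n\leq e^{K|\beta|+3\epsilon L}\big(Z_{[0,3L]}(\beta)+Z_{[L,3L]}(\beta)z_n\big).
\]
Choose $L$ with $e^{K|\beta|}Z_{[L,3L]}(\beta)\leq1/4$, and then $\epsilon>0$ with $e^{3\epsilon L}\leq2$. Then $\sup_nz_n<\infty$, so $\beta H-\epsilon N$ is bounded below. For $\beta'$ near $\beta$, Lemma~\ref{ham} gives $\beta'H\geq\beta H-\epsilon N$, and hence $Z(\beta')\leq\sup_nz_n$.
\end{proof}

For a component $C$, the terms of $h$ with $\mu,\nu\in E_C^*$ form a potential $h_C$ on $E_C$, whose moments are at most those of $h$. Let $H_C$ be its Hamiltonian, and put
\[
I_C:=\{\beta\in\RR:\Tr e^{-\beta H_C}<\infty\}.
\]
If $C$ is trivial, then $I_C=\RR$. We call a nontrivial component \emph{positive} if $H_C$ is coercive, \emph{negative} if $-H_C$ is, and \emph{definite} in either case. For example, if $h\geq\epsilon P_1$ for some $\epsilon>0$, then $H\geq\epsilon N$ and every nontrivial component is positive. The number of paths of length $k$ grows at most exponentially, so Proposition~\ref{part} gives
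\begin{equation}\label{IC}
I_C=\begin{cases}(\beta_C,\infty)\text{ for some }\beta_C\geq0&\text{if $C$ is positive}\\
(-\infty,\beta_C)\text{ for some }\beta_C\leq0&\text{if $C$ is negative}\\
\emptyset&\text{if $C$ is nontrivial and not definite.}\end{cases}
\end{equation}
Comparing $H_C$ with $N$ shows that $\beta_C=0$ exactly when $C$ is cyclic.

Definiteness can be read off from the graph algebra. Suppose that $E$ is strongly connected and nontrivial, so that $C^*(E)=\T/\K$ and $P_k=1$ there. A state $\psi$ of $C^*(E)$ gives a density matrix $\rho_\psi$ on $\F_{[L,3L]}$ such that $\Tr(\rho_\psi X)=\psi(V_{g_L}^*(X\otimes1)V_{g_L})$. Since $\|\partial V_{g_L}\|\lesssim1$, we have
\begin{equation}\label{energy}
\Tr(\rho_\psi H)=\sum_kg_L(k)^2\psi(h^{(k)})+O(1).
\end{equation}

\begin{lem}\label{stat}
Suppose that $E$ is strongly connected and nontrivial. Then $H$ is coercive if and only if $\omega(h)>0$ for every $\sigma$-invariant state $\omega$ of $C^*(E)$.
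\end{lem}

\begin{proof}
If $H$ is coercive, take $\psi=\omega$ in \eqref{energy} and let $L\to\infty$. If not, there are unit vectors $\xi^n\in\Ff$ with $\langle H\xi^n,\xi^n\rangle<l_n/n-n$, where $l_n:=\langle N\xi^n,\xi^n\rangle$. Since $H\geq-KN$, we have $l_n\to\infty$. Any cluster point $\omega$ of the states $(1+l_n)^{-1}\sum_{j\geq0}\langle\sigma^j(\cdot)\xi^n,\xi^n\rangle$ is $\sigma$-invariant and has $\omega(h)\leq0$. It vanishes on $\K$ because $\omega(P_k)=\omega(\sigma^k(1))=1$.
\end{proof}

\section{KMS states for strongly connected graphs}\label{sec:irred}

In this section $E^0$ is a single branching component $C$. Then $C^*(E)$ is simple and purely infinite, so it has no traces and its KMS states are faithful. The vertex matrix has spectral radius $\varrho>1$, and every nonempty set $vE^\ell v'$ has $\gtrsim\varrho^\ell$ elements. We use the same names for elements and subspaces of $\T$ and for their images in $C^*(E)$, where $\A_{c,d}\subset\A_{c+1,d+1}$.

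\begin{thm}\label{irred}
Suppose that $C$ is definite or that $M_2(h)<\infty$. Then $(C^*(E),\alpha)$ has a KMS$_\beta$ state if and only if $C$ is definite and $\beta=\beta_C$. This state is unique.
\end{thm}

We can rescale $h$ so that $\beta=1$. So consider a KMS$_1$ state $\phi$ of $C^*(E)$, with GNS space $\mathcal H$ and with $\Omega$, $\Ll$, $\Delta$ as in (K4). The map $\xi\mapsto s_\xi\Omega$ need not be close to isometric, because paths of different lengths interfere. We measure the interference by the numbers
\[
\theta_i:=\big\|(1\otimes(1+\Delta)^{-1/2})V_i\Omega\big\|\leq1.
\]
Suppose that $z\in\B$ and $\zeta\in\F_n$ with $n\geq i$. Then $\sigma^i(z)s_\zeta=\sum_{|\mu|=i}s_\mu y_\mu$, where $y_\mu:=zs_\mu^*s_\zeta$ and $\sum\|y_\mu\|^2\leq\|z\|^2\|\zeta\|^2$. Since $\|(1+\Delta)^{1/2}y_\mu\Omega\|^2\leq2\|y_\mu\|^2$, we obtain
\begin{equation}\label{theta}
|\phi(\sigma^i(z)s_\zeta)|=\Big|\sum_\mu\langle y_\mu\Omega,s_\mu^*\Omega\rangle\Big|\leq\sqrt2\,\theta_i\|z\|\,\|\zeta\|.
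\end{equation}

To reduce the interference we insert a random path of length $\ell\geq1$. Put $\Lambda_v:=\sum_{\tau\in vE^\ell}\phi(p_{s(\tau)})\gtrsim\varrho^\ell$, and
\[
\Omega_\ell:=\sum_{|\tau|=\ell}\Lambda_{r(\tau)}^{-1/2}\,1_\tau\otimes s_\tau\Omega\in\F_\ell\otimes\mathcal H,\qquad\Gamma\xi:=s_\xi\Omega_\ell.
\]
Here $C^*(E)$, $\Ll$ and $\Delta$ act on the second factor. Notice that $\|p_v\Omega_\ell\|=1$ for every $v$.

\begin{lem}\label{glue}
Let $L\in\NN\cup\{\infty\}$, and suppose that $\gamma:=\varrho^{-\ell}\min\{L+1,\sum_i\theta_i\}$ is at most $1$.
\begin{enumerate}
\item[(a)] If $\|\xi\|_1,\|\eta\|_1<\infty$ and each of $\xi,\eta$ has at most $L+1$ nonzero components, then $|\langle\Gamma\xi,\Gamma\eta\rangle-\langle\xi,\eta\rangle|\lesssim\gamma\|\xi\|\,\|\eta\|$.
\item[(b)] If $\xi\in\Ff\cap\F_{[0,L]}$, then $|\langle\Ll\Gamma\xi,\Gamma\xi\rangle-\langle\Gamma H\xi,\Gamma\xi\rangle|\lesssim\ell\|\xi\|^2$.
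\item[(c)] If $\eta^i\in\F_{[0,n]}$ is the image of an orthonormal family under a contraction, and $a=a^*\in C^*(E)$, then $\sum_i\|\Delta^{1/2}a\Gamma\eta^i\|^2\lesssim(n+1)\phi(a^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a path $\lambda$ of positive length, $s_\tau^*s_\lambda s_\tau$ vanishes unless $\lambda$ is closed and $\tau$ is an initial segment of $\lambda\lambda\cdots$. It is then $s_{\lambda'}$, where $\lambda'$ is $\lambda$ rotated by $\ell$ places. Since $\lambda\mapsto\lambda'$ is injective, \eqref{shift} and \eqref{theta} give
\begin{equation}\label{key}
|\langle\sigma^{\ell+i}(z)s_\zeta\Omega_\ell,\Omega_\ell\rangle|\lesssim\varrho^{-\ell}\theta_i\|z\|\,\|\zeta\|\quad\text{for $z\in\B$, $\zeta\in\F_n$, $n\geq\max\{i,1\}$.}
\end{equation}
We have $\langle\Gamma\xi_k,\Gamma\eta_k\rangle=\langle\xi_k,\eta_k\rangle$. For $k<l$ we have $s_{\eta_k}^*s_{\xi_l}=s_\zeta$ with $\zeta\in\F_{l-k}$ and $\|\zeta\|\leq\|\eta_k\|\,\|\xi_l\|$. So \eqref{key} with $z=1$ gives
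\begin{equation}\label{offdiag}
|\langle\Gamma\xi_l,\Gamma\eta_k\rangle|\lesssim\varrho^{-\ell}\theta_{|l-k|}\|\xi_l\|\,\|\eta_k\|\quad\text{for $k\neq l$.}
\end{equation}
Summing by the Cauchy--Schwarz inequality or by Young's inequality gives (a).

For (b), we have $\Ll\Gamma\xi_k=h^{(k+\ell)}\Gamma\xi_k$. With $y_j:=\sigma^j(h_{c,d})$ we also have $y_j\Gamma\xi_{[j+d,\infty)}=\Gamma y_j\xi$. So the difference in (b) is the sum over $c,d$ of
\[
\sum_j\big\langle y_j\Gamma\xi_{(j-\ell,j+d)},\ \Gamma\xi_{[0,j-\ell]}+\Gamma\xi_{(j-\ell,j+c)}+\Gamma\xi_{[j+c,\infty)}\big\rangle.
\]
By (a) and the Cauchy--Schwarz inequality, the middle summand contributes $\lesssim(\ell+c+d)\|h_{c,d}\|\,\|\xi\|^2$. For the others, take $l\in(j-\ell,j+d)$. If $k\leq j-\ell$, then $s_{\xi_k}^*y_js_{\xi_l}=\sigma^{j-k}(h_{c,d})s_{\xi_k}^*s_{\xi_l}$, and \eqref{key} applies with $i=j-k-\ell<l-k$. If $k\geq j+c$, then $y_j^*\Gamma\xi_k=\Gamma y_j^*\xi_k$, and \eqref{offdiag} applies with difference of lengths $i=k-c+d-l>0$. In both cases
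\[
|\langle y_j\Gamma\xi_l,\Gamma\xi_k\rangle|\lesssim\varrho^{-\ell}\theta_i\|h_{c,d}\|\,\|\xi_k\|\,\|\xi_l\|.
\]
For each of the fewer than $\ell+d$ values of $l-j$, the sum over $k$ and $l$ is $\lesssim\gamma\|h_{c,d}\|\,\|\xi\|^2$. Since $M_1(h)<\infty$, (b) follows.

By (K4), the sum in (c) is $\lesssim\phi(a\sum_is_{\eta^i}s_{\eta^i}^*a)$. If $g$ is the indicator function of $[0,n]$, then $s_{\eta^i}=V_g^*(\eta^i\otimes1)$, so $\sum_is_{\eta^i}s_{\eta^i}^*\leq V_g^*V_g=n+1$.
\end{proof}

\begin{cor}\label{poly}
If $C^*(E)$ has a KMS$_1$ state, then $\ln Z_{[0,L]}(1)\lesssim\ln L$ for large $L$.
\end{cor}

\begin{proof}
Choose $\ell\lesssim\ln L$ such that $\gamma\leq L^{-2}$. Let $\xi^i$ be an orthonormal basis of eigenvectors for $H_{[0,L]}$, with eigenvalues $\lambda_i=O(L)$. Lemma~\ref{glue}(a) gives $\|\Gamma\xi^i\|^2=1+O(L^{-2})$. Applying it to each $H^{c,d}\xi^i$ and using (b) gives $\langle\Ll\Gamma\xi^i,\Gamma\xi^i\rangle=\lambda_i+O(\ln L)$. By Jensen's inequality $\|\Delta^{1/2}\Gamma\xi^i\|^2\geq L^{-K}e^{-\lambda_i}$. Now use (c) with $a=1$.
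\end{proof}

When $H$ is coercive, the next lemma lets us keep $\ell$ fixed.

\begin{lem}\label{summable}
If $H\geq\epsilon N-K$ with $\epsilon>0$, then $\sum_i\theta_i<\infty$.
\end{lem}

\begin{proof}
Let $\G:=H\otimes1+1\otimes\Ll$ on $\F\otimes\mathcal H$, so that $\G V_g\Omega=(\partial V_g)\Omega$. Take $L$ large, and let $\Pi$ be the spectral projection of $1\otimes\Ll$ for $[-\epsilon L/2,\infty)$. If $\Psi\in\F_{[L,11L]}\otimes\A\Omega$, then $\langle\G\Pi\Psi,\Pi\Psi\rangle\geq(\epsilon L/2-K)\|\Pi\Psi\|^2$, and hence
\begin{equation}\label{ell}
\|\Pi\Psi\|\lesssim L^{-1}\|\Pi\G\Psi\|.
\end{equation}
First take $\Psi=V_g\Omega$ for the trapezoidal function $g$ which is $1$ on $[2L,10L]$ and has support in $[L,11L]$. Lemma~\ref{cut} gives
\begin{equation}\label{first}
\sum_{k=2L}^{10L}\|\Pi V_k\Omega\|^2\lesssim L^{-1}.
\end{equation}

Now let $g$ be the trapezoidal function which is $1$ on $[4L,8L]$ and has support in $[3L,9L]$. We estimate the terms in Lemma~\ref{cut} more carefully when $m:=c+d\leq L$. Only $k\in[2L,10L]$ contribute to $X_{c,d}$, and $\Pi$ commutes with $H^{c,d}\otimes1$. So \eqref{first} gives $\|\Pi X_{c,d}\Omega\|\lesssim mL^{-1/2}\|h_{c,d}\|$. The contraction $U:=\sum_eR_e\otimes s_e^*$ satisfies $UV_k=V_{k+1}$, and $V_j\sigma^j(z)=(1\otimes z)V_j$ for $z\in\B$. Thus
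\[
Y_{c,d}=\sum_{r=1}^{c-1}U^r(1\otimes h_{c,d})V_{g(\cdot+r)}.
\]
By Lemma~\ref{ham}, $\|[\G,U]\|\lesssim1$ and $\|\delta(h_{c,d})\|\lesssim m\|h_{c,d}\|$. So Lemma~\ref{cut} gives $\|\G Y_{c,d}\Omega\|\lesssim m^2L^{1/2}\|h_{c,d}\|$, and \eqref{ell} gives $\|\Pi Y_{c,d}\Omega\|\lesssim m^2L^{-1/2}\|h_{c,d}\|$. For $m>L$ we use the bound $L^{3/2}\|h_{c,d}\|$ from Lemma~\ref{cut}.

On the range of $1-\Pi$ we have $(1+\Delta)^{-1/2}\leq e^{-\epsilon L/4}$. One more application of \eqref{ell} therefore gives
\[
\sum_{i=4L}^{8L}\theta_i\lesssim L^{1/2}\|\Pi V_g\Omega\|+Le^{-\epsilon L/4}\lesssim\sum_{c,d}\min\Big\{\frac{(c+d)^2}{L},L\Big\}\|h_{c,d}\|+Le^{-\epsilon L/4}.
\]
Sum over $L=2^n$, and use that $\sum_n\min\{m^22^{-n},2^n\}\lesssim m$.
\end{proof}

\begin{prop}\label{unique}
Suppose that $H$ is coercive and $C^*(E)$ has a KMS$_1$ state. Then $Z(1)=\infty$, and the state is unique.
\end{prop}

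\begin{proof}
Since $H$ is coercive, it has compact resolvent. Let $\xi^i$ be an orthonormal basis of eigenvectors with eigenvalues $\lambda_i$, and put $z(L):=\sum_{\lambda_i\leq L}e^{-\lambda_i}$. We first show that
\begin{equation}\label{lower}
z(L)\gtrsim L\quad\text{for large $L$.}
\end{equation}
Let $\phi$ be a KMS$_1$ state. The vector $\Psi:=V_{f_L}\Omega$ equals $\sum_i\xi^i\otimes x_i^*\Omega$, where $x_i:=s_{f_L(N)\xi^i}$. We have $\|\Psi\|^2\geq L$ and $\|\G\Psi\|^2\lesssim L$. So there is a constant $K$ such that the part of $\Psi$ on which $\G\leq K$ has squared norm at least $L/2$. On the $i$th component of that part, $1\leq e^{K-\lambda_i}\Delta$. By \eqref{theta} and Lemma~\ref{summable} we have $\phi(s_\eta^*s_\eta)\lesssim\|\eta\|^2$, and so for every $B>0$,
\[
L\lesssim\sum_ie^{-\lambda_i}\phi(x_i^*x_i)\lesssim\sum_ie^{-\lambda_i}\|f_L(N)\xi^i\|^2\leq z(BL)+e^{-BL}\dim\F_{[0,2L]}.
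\]
For large $B$ the last term tends to $0$. This proves \eqref{lower}, and hence $Z(1)=\infty$.

Next we build a functional which does not depend on $\phi$. If $\lambda_i\leq L$, then $\langle N\xi^i,\xi^i\rangle\lesssim L$. So for a large fixed integer $B$ the vectors $\eta^i:=f_{BL}(N)\xi^i$ have norm at least $1/2$. By Lemma~\ref{ham}, $\|(H-\lambda_i)\eta^i\|\lesssim1$. Put $t_i:=e^{-\lambda_i}/z(L)$ and
\[
\omega_L(x):=\sum_{\lambda_i\leq L}t_i\langle x\eta^i,\eta^i\rangle\quad\text{for $x\in\T$.}
\]
Then $1/4\leq\omega_L(1)\leq1$. Since $H$ is bounded below and $z(L)\to\infty$, we have $\omega_L(1-P_k)\to0$ for each $k$. So the limit $\omega$ along a fixed free ultrafilter is a nonzero positive functional on $C^*(E)$.

We claim that for each KMS$_1$ state $\phi$ and $\epsilon>0$ there exists $K_\epsilon$ such that
\begin{equation}\label{normal}
\omega(a^2)\leq\epsilon+K_\epsilon\phi(a^2)\quad\text{whenever $0\leq a\leq1$.}
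\end{equation}
By Lemma~\ref{summable}, we can fix $\ell$ so large that Lemma~\ref{glue} applies with no restriction on lengths and $\frac12\|\eta\|^2\leq\|\Gamma\eta\|^2\leq2\|\eta\|^2$. Put $\psi_L:=\sum t_i\langle\,\cdot\,\Gamma\eta^i,\Gamma\eta^i\rangle$. Let $m_L:=\sum t_im_i$, where $m_i$ is the spectral measure of $\Ll-\lambda_i$ for the vector $\Gamma\eta^i$. Then $m_L$ has mass $\psi_L(1)\leq2$, and Lemma~\ref{glue}(b) gives $\int u\,dm_L(u)=O(1)$.

We now use the inequality $(1+be^u)^{-1}|x+y|^2\leq|x|^2+b^{-1}e^{-u}|y|^2$ for $b>0$, as in Kosaki's formula for relative entropy \cite{Ko}. Apply it, in a spectral representation of $\Ll-\lambda_i$, to $\Gamma\eta^i=(1-a)\Gamma\eta^i+a\Gamma\eta^i$. By Lemma~\ref{glue}(c) and \eqref{lower},
\begin{align}\label{kosaki}
\int\frac{dm_L(u)}{1+be^u}&\leq\psi_L((1-a)^2)+\frac1{bz(L)}\sum_{\lambda_i\leq L}\|\Delta^{1/2}a\Gamma\eta^i\|^2\\
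&\leq\psi_L((1-a)^2)+Kb^{-1}\phi(a^2).\notag
\end{align}
Taking $a=1$ and $b=e^x$ shows that $m_L((-\infty,-x])\leq2Ke^{-x}$. Since $\int u\,dm_L$ is bounded, so is $\int|u|\,dm_L$. Thus we can choose $b$, independently of $L$, so that the left-hand side of \eqref{kosaki} is at least $\psi_L(1)-\epsilon/2$. Then
\[
\psi_L(a^2)\leq\psi_L(1-(1-a)^2)\leq\epsilon/2+Kb^{-1}\phi(a^2).
\]
For each $x\in\A$ there is $k$ such that $x\Gamma\eta=\Gamma x\eta$ for finitely supported $\eta\in\F_{[k,\infty)}$. Since $\omega_L(1-P_k)\to0$, it follows that $\omega(x^*x)\leq2\lim\psi_L(x^*x)$. This extends to all $x$ by continuity, and \eqref{normal} follows.

If $\phi_1$ and $\phi_2$ were distinct extremal KMS$_1$ states, they would be disjoint. Kaplansky's density theorem would give $0\leq a\leq1$ with $\phi_1(a^2)$ and $\phi_2((1-a)^2)$ as small as we like. Since $\omega(1)\leq2\omega(a^2)+2\omega((1-a)^2)$, \eqref{normal} would force $\omega=0$. So there is only one extremal state, and hence only one state.
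\end{proof}

It remains to rule out KMS states when $H$ is not coercive. We follow Landau's idea that sparse defects in one dimension gain more entropy than they cost in energy. A defect at a definite place is too expensive here, so we spread it over a long window, using fluctuation operators like those of \cite{GVV}.

\begin{prop}\label{landau}
Suppose that $M_2(h)<\infty$ and $H$ is not coercive. Then $\limsup_L\ln Z_{[L,3L]}(1)/\ln L=\infty$.
\end{prop}

\begin{proof}
Lemma~\ref{stat} gives a $\sigma$-invariant state $\omega$ with $\omega(h)\leq0$. Write $\|x\|_\omega:=\omega(x^*x)^{1/2}$. By \eqref{energy} and the Gibbs inequality, every state $\psi$ of $C^*(E)$ satisfies
\begin{equation}\label{free}
\ln Z_{[L,3L]}(1)\geq S(\rho_\psi)-\sum_{j\geq0}|(\psi-\omega)(\sigma^j(h))|-K.
\end{equation}
Put $\B_\ell:=\B\cap\A_{\ell,\ell}$, which commutes with $\sigma^\ell(\B)$. For $a,b\in\B_\ell$ define
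\[
\kappa(a,b):=\sum_{|j|<\ell}\omega\big([\sigma^{\ell+j}(a),\sigma^\ell(b)]\big).
\]

\emph{Step 1: the case where $\kappa$ vanishes on every $\B_\ell$.} Take a unit vector $\xi\in\ell^2(vE^\ell v')$, and put $x_\nu:=s_\nu s_\xi^*$ for $\nu\in vE^\ell v'$. Then $\sum x_\nu^*x_\nu=|vE^\ell v'|s_\xi s_\xi^*$ and $\sum x_\nu x_\nu^*\leq1$. For $j\geq1$, the observation which began the proof of Lemma~\ref{glue} gives $\sum_\nu\sigma^j(x_\nu^*)x_\nu=\sum_\lambda(s_\lambda s_\xi)(s_\xi s_{\lambda'})^*$, where $\lambda$ runs through a set of closed paths of length $j$. This has norm at most $1$. Next, $T\eta:=s_\xi^*s_\eta\xi$ defines a contraction on $\F_j$, and
\[
\sum_\nu x_\nu\sigma^j(x_\nu^*)=\sum_\nu\sum_{\lambda,\mu\in E^j}T(\mu,\lambda)s_\nu s_\mu(s_\lambda s_\nu)^*.
\]
This is a direct sum over $\nu$ of submatrices of $T$, and so also has norm at most $1$. Thus $\sum_\nu\kappa(x_\nu^*,x_\nu)=0$ implies that $|vE^\ell v'|\,\omega(s_\xi s_\xi^*)\leq4\ell$. So the diagonal block of $\rho_\omega$ on $\F_k$ has norm $\lesssim g_L(k)^2k\varrho^{-k}$. The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks, so $\|\rho_\omega\|\lesssim L\varrho^{-L}$. Hence $S(\rho_\omega)$ grows linearly, and \eqref{free} finishes the proof.

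\emph{Step 2: the defects.} We may now fix $\ell$ and self-adjoint $a,b\in\B_\ell$ with $\kappa(a,b)\neq0$. Fix also a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. From here on, constants may depend on these choices. For a position $n$ and a width $w\geq\ell$, put
\[
\chi_i:=w^{-1/2}\chi\Big(\frac{i-n}{w}\Big),\quad A:=\sum_i\chi_i\sigma^i(a),\quad B:=\sum_i\chi_i\sigma^i(b),
\]
and $u:=e^{iA}$, $u':=e^{iB}$. Then $\|[A,B]\|\lesssim1$, the commutators of $[A,B]$ with $A$ and with $B$ are $O(w^{-1/2})$, and $\omega([A,B])\to\kappa(a,b)$ as $w\to\infty$. So $u^*u'u=u'e^{[A,B]}+O(w^{-1/2})$, and
\[
\|[u,u']\|_\omega\geq|\omega([A,B])|-\tfrac12\|[A,B]\|^2-O(w^{-1/2}).
\]
After replacing $a$ by a small multiple, there is therefore $c_0>0$ such that
\begin{equation}\label{noncomm}
\|[u,u']\|_\omega\geq c_0\quad\text{for all $n$ and all large $w$.}
\end{equation}

For $0<q\leq1/2$ let $\Phi(y):=(1-q)y+\frac q2(u^*yu+uyu^*)$. We need two estimates on $\Phi$. First, let $y=\sigma^j(h_{c,d})$ and $m:=c+d$. Then $\sigma^i(a)$ commutes with $y$ for $i\leq j-\ell$, and $y\sigma^i(a)=\sigma^{i+c-d}(a)y$ for $i\geq j+d$. Since $\sum_i|\chi_{i+c-d}-\chi_i|\lesssim mw^{-1/2}$, we have $[A,y]=A'y-yA''$, where $A'$ and $A''$ are combinations of the $\sigma^i(a)$ whose coefficients have $\ell^1$-norm $\lesssim mw^{-1/2}$. Their commutators with $A$ are $O(m/w)$. So
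\begin{equation}\label{near}
\|\Phi(y)-y\|\leq\tfrac q2\|[A,[A,y]]\|\lesssim qm^2w^{-1}\|h_{c,d}\|.
\end{equation}

Second, fix $c,d$, and let $y\in\A_{k+c,k+d}$ with $k+c\leq n$. Then $Ay=y(A-F)$, where $F:=\sum_i(\chi_i-\chi_{i+c-d})\sigma^i(a)$ and $\|F\|=O(w^{-1/2})$. The coefficients of $w^{1/2}F$ have sum $0$, bounded $\ell^1$-norm and total variation $O(1/w)$. The mean ergodic theorem for the isometry induced by $\sigma$ on $(\B,\|\cdot\|_\omega)$ therefore gives $\|F\|_\omega=o(w^{-1/2})$. In $[A,F]$ we pair the terms involving $[\sigma^i(a),\sigma^{i'}(a)]$ and $[\sigma^{i'}(a),\sigma^i(a)]$. This leaves $O(w)$ terms with coefficients $O(w^{-3})$, so $[A,F]=O(w^{-2})$. Thus $e^{\mp i(A-F)}e^{\pm iA}=e^{\pm iF}+O(w^{-2})$, and
\begin{equation}\label{far}
|\omega(\Phi(y)-y)|\leq q\|y\|\big(\|1-\cos F\|_\omega+O(w^{-2})\big)=q\|y\|\,o(w^{-1}).
\end{equation}
Here the estimates depend on $c$ and $d$, but are uniform in $n$, $k$ and $y$.

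\emph{Step 3: the energy.} Fix $J\geq1$ and a large $w_0$. Put $w_r:=\lceil w_0(1+1/J)^r\rceil$ and $n_r:=3(w_1+\dots+w_r)\lesssim Jw_r$. Let $u_r,u_r',\Phi_r$ be the objects of Step~2 for position $n_r$ and width $w_r$. The unitaries $u_r,u'_r$ lie in $\sigma^{n_r}(\B)\cap\B_{n_r+2w_r}$, and $n_r+2w_r\leq n_{r+1}-w_{r+1}$. So those with different indices commute. For $R\geq1$ put $L:=n_{R+1}$ and $\psi:=\omega\circ\Phi_R\cdots\Phi_1$. For $y=\sigma^j(h_{c,d})$ we have
\[
(\psi-\omega)(y)=\sum_{r=1}^R\omega\big((\Phi_r-\operatorname{id})\Phi_{r-1}\cdots\Phi_1(y)\big).
\]
We sum the absolute value of the $r$th term over $j,c,d$. The $\Phi_r$ are commuting contractions, so this term obeys the bound \eqref{near}, and it vanishes for $j\geq n_r+2w_r$. Thus the values $j>n_r-w_r$ contribute $\lesssim qM_2(h)$. For $j\leq k:=n_r-w_r$ we have $\Phi_{r-1}\cdots\Phi_1(y)\in\A_{k+c,k+d}$, so \eqref{far} applies once $w_r\geq c$. There are $O(Jw_r)$ such $j$. By dominated convergence in $(c,d)$, with \eqref{near} as the dominating bound, they contribute at most $q$ if $w_0$ is large enough in terms of $J$. Hence
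\begin{equation}\label{cost}
\sum_j|(\psi-\omega)(\sigma^j(h))|\leq K_1qR,
\end{equation}
where $K_1$ does not depend on $J$, $q$ or $R$. The same holds for the state $\psi'$ built from the $u_r'$.

\emph{Step 4: the entropy.} Let $p$ be the product measure on $\{0,1,-1\}^R$ with weights $1-q,q/2,q/2$, and put $u^x:=\prod u_r^{x_r}$. By \eqref{pass}, $\rho_\psi=\sum_xp(x)u^x\rho_\omega u^{-x}$. If $\zeta$ is a purification of $\rho_\omega$, then the mixture of the vector states $(u^x\otimes1)\zeta$ has marginals with entropies $S(\rho_\psi)$ and $S(\rho_\omega)\leq S(\rho_\psi)$. This mixture has the same entropy as the Gram matrix $G:=\big(\sqrt{p(x)p(x')}\,\omega(u^{x}u^{-x'})\big)$. So $S(G)\leq2S(\rho_\psi)$.

Regard the commuting unitaries $u_r$ as random variables with joint law given by $\omega$. Let $\Xi(z)$ be the projection onto the unit vector $(\sqrt{1-q},\sqrt{q/2}\,z,\sqrt{q/2}\,\bar z)$. Then $G=\EE\bigotimes_r\Xi(u_r)$. Concavity of conditional entropy gives
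\[
S(G)\geq\sum_r\EE S(G_r),\quad\text{where }G_r:=\EE[\Xi(u_r)\mid u_1,\dots,u_{r-1}].
\]
Put $y_r:=\EE[u_r\mid u_1,\dots,u_{r-1}]$. Since $\Tr\Xi(z)\Xi(z')\leq1-q+q\operatorname{Re}(z\bar z')$, we have $\Tr G_r^2\leq1-q(1-|y_r|^2)$. Also $\|G_r\|\geq1-q$. So the eigenvalues of $G_r$ other than the largest are at most $q$, and their sum is at least $q(1-|y_r|^2)/2$. Therefore
\[
S(\rho_\psi)\geq\tfrac14q\ln(1/q)\sum_r\|u_r-y_r\|_\omega^2.
\]
Conditioning in the opposite order gives the same bound for $\psi'$, with $y_r':=\EE[u_r'\mid u'_{r+1},\dots,u'_R]$. The contractions $y_r,y_r'$ commute with each other and with $u_r,u_r'$. Comparing both $u_ru_r'$ and $u_r'u_r$ with $y_ry_r'$, we deduce from \eqref{noncomm} that $c_0\leq2\|u_r-y_r\|_\omega+2\|u_r'-y_r'\|_\omega$. So one of $\rho_\psi,\rho_{\psi'}$ has entropy at least $c_0^2Rq\ln(1/q)/64$.

Choose $q$ so that $c_0^2\ln(1/q)/64\geq K_1+1$. Then \eqref{free} and \eqref{cost} give $\ln Z_{[L,3L]}(1)\geq qR-K$. Since $\limsup_R(\ln L)/R\leq1/J$, the upper limit in the proposition is at least $qJ$, and $J$ was arbitrary.
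\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
There are no traces, and $\beta_C\neq0$ when $C$ is definite. So we may assume that $\beta\neq0$, and then, replacing $h$ by $\beta h$, that $\beta=1$.

Suppose that there is a KMS$_1$ state. By Corollary~\ref{poly}, $Z_{[L,3L]}(1)\leq Z_{[0,3L]}(1)$ grows at most polynomially. This shows that $C$ is not negative. So either hypothesis implies that $H\geq\epsilon N-K$ for some $\epsilon>0$, in the second case by Proposition~\ref{landau}. By Proposition~\ref{unique} the state is unique and $Z(1)=\infty$. For $t>1$ we have $Z_{[L,3L]}(t)\leq e^{-(t-1)(\epsilon L-K)}Z_{[L,3L]}(1)\to0$, so $Z(t)<\infty$ by Proposition~\ref{part}. Thus $\beta_C=1$.

Conversely, suppose that $C$ is definite with $\beta_C=1$. Then $Z(1)=\infty$ by \eqref{IC}, so $Z(t)\to\infty$ as $t\downarrow1$. The Gibbs state $Z(t)^{-1}\Tr(\,\cdot\,e^{-tH})$ takes the value $Z(t)^{-1}$ on each $q_v$. A cluster point as $t\downarrow1$ is a KMS$_1$ state of $\T$ which vanishes on every $q_v$. By (K1) it factors through $C^*(E)$.
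\end{proof}

\section{The KMS simplices of a reducible graph}\label{sec:main}

Now let $E$ be any finite graph. We say that a component $C$ is \emph{accessible at $\beta$} if $\beta\in I_D$ for every component $D<C$; the sets $I_D$ are described in \eqref{IC}. For a cyclic component $C$ we define
\[
f_C(z):=\sum_{\mu,\nu\in E_C^*}h(\mu,\nu)z^{(|\mu|-|\nu|)/|C|}\quad\text{for $z\in\TT$.}
\]
The exponents are integers, and $f_C$ is real and continuously differentiable because $M_1(h)<\infty$.

\begin{thm}\label{main}
Let $E$ be a finite directed graph and $h$ a potential with $M_1(h)<\infty$. Suppose that each branching component $C$ is definite or satisfies $M_2(h_C)<\infty$. For $\beta\in\RR$, the extremal KMS$_\beta$ states of $(\T C^*(E),\alpha)$ are the following, and they are all distinct.
\begin{enumerate}
\item[(a)] For each vertex $v$ such that $\beta\in I_D$ for all $D\leq v$, the Gibbs state $\phi_{\beta,v}:=Z_v(\beta)^{-1}\Tr(\,\cdot\,e^{-\beta H_v})$.
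\item[(b)] For each definite component $C$ which is accessible at $\beta$ and has $\beta_C=\beta$, one state $\psi_C$.
\item[(c)] For each cyclic component $C$ which is accessible at $\beta$, and each zero $z$ of $f_C$, one state $\psi_{\beta,C,z}$.
\end{enumerate}
The KMS$_\beta$ states which factor through $C^*(E)$ form the closed convex hull of the states in \textup{(b)} and \textup{(c)} and those $\phi_{\beta,v}$ in \textup{(a)} for which $v$ is a source.
\end{thm}

By Proposition~\ref{flow}, (K1) and (K2), the theorem also parametrises the extremal KMS states for every $*$-derivation of $\A$.

The proof reduces to one component at a time. We call an edge $e$ an \emph{exit} from $C$ if $s(e)\in C$ and $r(e)\notin C$. We say that a state $\phi$ has \emph{top} $C$ if $\phi(p_v)>0$ exactly when $v\leq C$. We write $\T_C:=\T C^*(E_C)$, and $\alpha^C$ for the dynamics of $h_C$. The next proposition uses the paths which, in the language of \cite[\S4]{aHLRS}, make a quick exit from $C$.

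\begin{prop}\label{induce}
Every extremal KMS$_\beta$ state of $\T$ has a top. If $Z_{r(e)}(\beta)=\infty$ for some exit $e$ from $C$, then none has top $C$. Otherwise, restricting to the generators of $\T_C$ and normalising gives a bijection $\phi\mapsto\phi_C$ from those with top $C$ onto the extremal KMS$_\beta$ states of $(\T_C,\alpha^C)$. For such $\phi$ we have $\phi(q_v)>0$ if and only if $v\in C$ and $\phi_C(q_v)>0$.
\end{prop}

\begin{proof}
Let $Q$ consist of the vertices of $C$ and the paths $\mu e$ in which $e$ is an exit from $C$. Every path with source in $C$ factors uniquely as $\lambda\mu$ with $\lambda\in Q$ and $\mu\in E_C^*$.

Given a unital representation $\pi$ of $\T_C$ on $\mathcal H$, we define a representation $\tilde\pi$ of $\T$ on $\bigoplus_{\lambda\in Q}\pi(p_{s(\lambda)})\mathcal H$. The projection $\tilde\pi(p_v)$ picks out the summands with $r(\lambda)=v$. An edge $e$ of $E_C$ acts as $\pi(s_e)$ on $\mathcal H=\bigoplus_{v\in C}\pi(p_v)\mathcal H$, and as $0$ elsewhere. Any other edge $e$ moves the summand $\lambda$ to the summand $e\lambda$. With $M:=\pi(\T_C)''$, the algebra $\tilde M:=\tilde\pi(\T)''$ is the corner of $B(\ell^2(Q))\mathbin{\bar\otimes}M$ given by $\sum_{v\in C}1_{Qv}\otimes\pi(p_v)$. In turn, $M$ is the corner of $\tilde M$ given by $p_C:=\sum_{v\in C}p_v$, which has central support $1$. We have $\tilde\pi(q_v)=0$ for $v\notin C$, and $\tilde\pi(q_v)=\pi(q_v)$ for $v\in C$.

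Let $\phi$ be an extremal KMS$_\beta$ state with GNS representation $\pi_\phi$. The set of $v$ with $\pi_\phi(p_v)\neq0$ is closed downwards. By (K1) each of these projections has central support $1$. So for $v,w$ in this set we have $\pi_\phi(p_vs_\mu s_\nu^*p_w)\neq0$ for some $\mu,\nu$, and then $s(\mu)$ is an upper bound for $v$ and $w$ in the set. Thus $\phi$ has a top $C$.

The generators belonging to $E_C$ give a representation $\pi$ of $\T_C$ on the range $\mathcal H$ of $\pi_\phi(p_C)$. If $\pi_\phi(s_\mu s_\nu^*p_C)\neq0$, then $\nu\in E_C^*$. So the mutually orthogonal spaces $\pi_\phi(s_\lambda)\mathcal H$ for $\lambda\in Q$ span the whole GNS space, and $\pi_\phi\cong\tilde\pi$. For edges $e$ of $E_C$ we have $\pi_\phi(hs_e)=\pi(h_Cs_e)$. Since the polynomials form a core, the extension of $\alpha$ to $\tilde M$ restricts on $M$ to an extension of $\alpha^C$. The centres of $M$ and $\tilde M$ are equivariantly isomorphic, so $\phi_C$ is an extremal KMS$_\beta$ state. It determines $\pi$, and hence $\tilde\pi$, up to quasi-equivalence. So by (K1) it determines $\phi$. The assertion about $q_v$ also follows.

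Now let $\pi$ be the GNS representation of any extremal KMS$_\beta$ state of $\T_C$. It remains to show that $\T$ has a $\tilde\pi$-normal KMS$_\beta$ state if and only if $Z_{r(e)}(\beta)<\infty$ for all exits $e$. Write $\ell^2(Q)=\ell^2(C)\oplus\bigoplus_e\ell^2(E^*r(e))$, and put $H_Q:=0\oplus\bigoplus_eH_{r(e)}$. Then $\operatorname{Ad}e^{itH_Q}\otimes\alpha_t^C$ restricts to a dynamics $\alpha^0$ on $\tilde M$. If $\Tr e^{-\beta H_Q}<\infty$, a product state gives a normal KMS$_\beta$ state for $\alpha^0$. Conversely, such a state is faithful, and applying (K3) to the subalgebras $B(\ell^2(Qv))\otimes\pi(p_v)$ shows that $\Tr e^{-\beta H_Q}<\infty$.

By (K2), it now suffices to show that $\alpha$ extends to an inner perturbation of $\alpha^0$. Write $h=h_C+h'+h''$, where $h'$ contains the terms with source outside $C$, and $h''$ those with source in $C$ and range outside $C$. The generator $\delta^0$ of $\alpha^0$ kills each $\tilde\pi(p_v)$, and
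\[
\delta^0(\tilde\pi(s_e))=i\tilde\pi((h_C+h')s_e)\quad\text{for every edge $e$.}
\]
Indeed, for edges of $E_C$ only $\alpha^C$ and $h_C$ contribute. For the other edges only $H_Q$ and $h'$ do, and the formula is that of Lemma~\ref{ham}. The operator $\tilde\pi(\sigma^j(h''_{c,d}))$ is supported on the summands with $j<|\lambda|\leq j+d$, and has range in those with $j<|\lambda|\leq j+c$. So its sum over $j$ converges strongly and has norm at most $\sqrt{cd}\,\|h_{c,d}\|$. Hence $W:=\sum_j\tilde\pi(\sigma^j(h''))$ is a bounded self-adjoint element of $\tilde M$. It commutes with each $\tilde\pi(p_v)$, and $[W,\tilde\pi(s_e)]=\tilde\pi(h''s_e)$ by \eqref{shift}. Thus $(\delta^0+i[W,\cdot])\circ\tilde\pi=\tilde\pi\circ\delta$ on the core $\A$, as required.
\end{proof}

\begin{lem}\label{cycle}
Let $C$ be a cyclic component. Then $C$ is definite if and only if $f_C$ has no zeros. In that case $C^*(E_C)$ has exactly one KMS state, and it has inverse temperature $\beta_C=0$. Otherwise, for every $\beta$, the extremal KMS$_\beta$ states of $C^*(E_C)$ are parametrised by the zeros of $f_C$.
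\end{lem}

\begin{proof}
Put $n:=|C|$. Then $C^*(E_C)\cong C(\TT,M_n)$, with centre generated by the unitary $U:=\sum_{|\mu|=n}s_\mu$. Each term $s_\mu s_\nu^*$ of $h_C$ equals $U^{(|\mu|-|\nu|)/n}p_{r(\mu)}$, and $\sigma$ fixes $U$ and permutes the $p_v$ cyclically. So $h_C^{(n)}=f_C(U)$. A $\sigma$-invariant state therefore has $\omega(h_C)=\omega(f_C(U))/n$. The normalised trace on each fibre is $\sigma$-invariant, so the first assertion follows from Lemma~\ref{stat}.

Since $\delta(U)=if_C(U)U$, the dynamics acts on the centre by the flow of the $C^1$ equation $\dot x=f_C(e^{ix})$. For $\beta\neq0$, an extremal KMS$_\beta$ state is factorial and invariant, and so lives on the fibre over a zero of $f_C$. The dynamics descends to each such fibre $M_n$, which has exactly one KMS$_\beta$ state. The extremal invariant traces correspond to the ergodic invariant measures of the flow. These are the point masses at the zeros if there are zeros, and the normalisation of $dx/|f_C(e^{ix})|$ otherwise.
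\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that an extremal KMS$_\beta$ state has $\phi(q_v)>0$. Then $\pi_\phi(q_v)$ has central support $1$, so $\pi_\phi$ is a multiple of the representation on $\ell^2(E^*v)$. By (K3), there is such a state if and only if $Z_v(\beta)<\infty$, and it is then $\phi_{\beta,v}$.

The same applies to $E_C$. Applying \eqref{minmax} to the isometries $R_e:\ell^2(E_C^*r(e))\to\ell^2(E_C^*s(e))$, and using Lemma~\ref{ham}, shows that the partition functions of the vertices of $E_C$ are all finite or all infinite. They are therefore finite exactly when $\beta\in I_C$. So for $v\in C$, Proposition~\ref{induce} says that $Z_v(\beta)<\infty$ if and only if $\beta\in I_C$ and $Z_{r(e)}(\beta)<\infty$ for all exits $e$. By induction on the order of the components, $Z_v(\beta)<\infty$ if and only if $\beta\in I_D$ for all $D\leq v$. This gives the states in (a). It also shows that the condition on exits in Proposition~\ref{induce} holds exactly when $C$ is accessible at $\beta$.

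The remaining extremal states vanish on every $q_v$. By Proposition~\ref{induce}, they correspond to the extremal KMS$_\beta$ states of $C^*(E_C)$ for the nontrivial accessible components $C$. Theorem~\ref{irred} and Lemma~\ref{cycle} show that these are as listed in (b) and (c).

Finally, by (K1) a KMS$_\beta$ state factors through $C^*(E)$ if and only if it vanishes on $q_v$ whenever $v$ is not a source. These states form a closed face, so the last assertion follows from the Krein--Milman theorem.
\end{proof}

\section{Examples}\label{sec:ex}

The first three examples use the potential
\[
h_t:=P_1+t(s_{aa}s_a^*+s_as_{aa}^*),
\]
where $a$ is a loop and $t\geq0$. For $t=0$ it gives the gauge dynamics, and for $t>0$ the dynamics does not commute with the gauge action.

\begin{ex}\label{O2}
Let $E$ have one vertex $v$ and two loops $a,b$. The Hamiltonian leaves the $b$'s alone and acts independently on the runs of $a$'s between them, by
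\[
1_{a^k}\mapsto k1_{a^k}+t\big(k1_{a^{k+1}}+(k-1)1_{a^{k-1}}\big)\quad\text{for $k\geq1$.}
\]
For $0<t<1/2$ this is a Jacobi matrix for Meixner polynomials, with eigenvalues $\frac12+(n+\frac12)\sqrt{1-4t^2}$ for $n\in\NN$. So one run, possibly empty, has partition function
\[
y(\beta)=1+\frac{e^{-\beta/2}}{2\sinh\big(\frac\beta2\sqrt{1-4t^2}\big)},
\]
and $Z(\beta)=\sum_{n\geq0}e^{-\beta n}y(\beta)^{n+1}$.
\begin{itemize}
\item For $t<1/2$, the Cuntz algebra $C^*(E)$ has a unique KMS state. Its inverse temperature $\beta(t)$ solves $y(\beta)=e^\beta$, and increases from $\ln2$ to $\infty$ with $t$.
\item For $t\geq1/2$, the Cuntz states with $\omega(s_a)=\pm1$ are $\sigma$-invariant and have $\omega(h_t)=1\pm2t$. So $\{v\}$ is not definite, and $\T C^*(E)$ has no KMS states at all.
\end{itemize}
\end{ex}

\begin{ex}
Add a vertex $w$ with three loops, and an edge from $v$ to $w$, to get the graph of \cite[Example~6.1]{aHLRS}. Then $w<v$ and $\beta_{\{w\}}=\ln3$. While $\beta(t)\leq\ln3$, the pattern is that of the gauge dynamics, and $C^*(E)$ has one KMS state. Once $\beta(t)>\ln3$, it has two, and the extremal states of $\T C^*(E)$ are as follows.
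\begin{itemize}
\item For $\beta>\beta(t)$ we have $\phi_{\beta,v}$ and $\phi_{\beta,w}$.
\item At $\beta=\beta(t)$ we have $\psi_{\{v\}}$ and $\phi_{\beta,w}$.
\item For $\ln3<\beta<\beta(t)$ we have only $\phi_{\beta,w}$.
\item At $\beta=\ln3$ we have only $\psi_{\{w\}}$, and below $\ln3$ there are none.
\end{itemize}
\end{ex}

\begin{ex}
If $E$ is the single loop $a$, then $f_C(z)=1+2t\operatorname{Re}z$. For $t>1/2$ there are exactly two extremal KMS$_\beta$ states for every real $\beta$. For the dynamics of \cite{CT}, by contrast, a cycle contributes either nothing or a whole circle of states when $\beta\neq0$.
\end{ex}

Our last example, modelled on those of Hofbauer \cite{Ho}, shows that the first moment is the right hypothesis.

\begin{ex}\label{sharp}
Let $E$ have one vertex and four loops, two red and two blue. Let $Q_k$ be the sum of $s_\mu s_\mu^*$ over the monochromatic paths of length $k$, and put
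\[
h:=(3\ln2)P_1-\sum_{k\geq2}2\ln\Big(\frac{k^2}{k^2-1}\Big)Q_k.
\]
Then $M_p(h)<\infty$ for all $p<1$. On a path whose first monochromatic run has length $k\leq\infty$, the value of $h$ is $\ln2+2\ln(1+1/k)$, so $h\geq(\ln2)P_1$. The dynamics $\alpha_t(s_e)=e^{ith}s_e$ exists because $h$ is diagonal. A run of length $k$ contributes $k\ln2+2\ln(k+1)$ to the eigenvalue $H(\mu)$ of $1_\mu$. Since $\sum_{k\geq1}(k+1)^{-2}<1$, we have $Z(1)<\infty$.

Let $m_0$ be the uniform Bernoulli measure on the infinite red paths, and let $\mu m_0$ be its image under $x\mapsto\mu x$. Put $m:=\sum_\mu e^{-H(\mu)}\mu m_0$, where $\mu$ is empty or ends in a blue edge. This measure is finite, and $m(eB)=\int_Be^{-h(ex)}\,dm(x)$ for all edges $e$ and Borel sets $B$. So its normalisation, composed with the expectation onto the diagonal, is a KMS$_1$ state of $C^*(E)$ (see \cite{KR}). Exchanging the colours gives a different one. Thus Theorems~\ref{irred} and~\ref{main} fail if $M_1$ is replaced by $M_p$ for any $p<1$, even for strictly positive potentials.
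\end{ex}

\section{Concluding remarks}

\subsection{Connections with the gauge and generalised gauge dynamics}
For $h=P_1$ we have $H=N$. Every nontrivial component is positive with $\beta_C=\ln\rho(A_C)$, and part (c) of Theorem~\ref{main} is empty. In the notation of \cite[Theorem~5.3]{aHLRS}, the vertices in (a) are those outside $K_\beta$, and at a critical $\beta$ the components in (b) are the minimal critical components of $E\backslash H_\beta$. So we recover their classification.

For $h=\sum_eF(e)s_es_e^*$, a nontrivial component is definite exactly when the sums of $F$ around its cycles are all positive or all negative. For a cyclic component, $f_C$ is constant and equal to the sum around the cycle. So we also recover the parametrisation in \cite{CT}, including its circles of states which are not gauge-invariant.

\subsection{The moment conditions}
When the branching components are definite, Example~\ref{sharp} shows that the exponent in our hypothesis is optimal. The second moment was used only in Proposition~\ref{landau}, to show that a branching component which is not definite carries no KMS state. We do not know whether a finite first moment is enough for this. If it is, then Theorem~\ref{main} holds for every potential with finite first moment.

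\end{document}
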